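\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lab}{\mathrm{lab}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\it #1.}}

\begin{document}

\title[The $N$-particle Stein-log-Sobolev inequality]{The $N$-particle Stein-log-Sobolev inequality and sharp rates of convergence for stochastic Stein variational gradient descent}
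\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stochastic Stein variational gradient descent is a particle sampler in which a small, kernel-correlated noise makes the product of $N$ copies of the target exactly invariant. The method is known to be ergodic, but its rate of convergence has remained unknown. The obstacle is its diffusion matrix, a Gram matrix which degenerates whenever two particles meet. We find the order of the rate in $N$. On the torus of dimension $d\ge3$, for every smooth positive target and every Mat\'ern kernel of Sobolev order $s\in(\frac d2,\frac d2+1)$, the log-Sobolev constant and the spectral gap for exchangeable laws are both of order $N^{-2(s-1)/d}$. If the kernel follows a Coulomb singularity down to the interparticle distance, the rate is independent of $N$, although the variance of the noise acting on a particle vanishes like $N^{-2/d}$. For labelled particles, on the torus and in $\R^d$, the gap is of order $1/N$ for all Mat\'ern kernels. The proof of the log-Sobolev inequality applies a one-particle estimate in a negative Sobolev space to conditional laws, and closes by a rescaling argument. We also show that the inequality fails for $C^2$ kernels and that the noise level $N^{-2/d}$ cannot be lowered.
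\end{abstract}

\keywords{Stein variational gradient descent; Particle system; Log-Sobolev inequality; Spectral gap; Sampling}
\maketitle

\section{Introduction}

Methods for sampling a probability measure
\[
\rho_\infty=\frac1Z e^{-V}
\]
with unknown $Z$ fall into two large groups. Markov chain methods are exact in the long run, but they are driven by noise. Variational methods follow a deterministic descent, but their output is biased. Stein Variational Gradient Descent (SVGD) \cite{LW} belongs to the second group. It moves $N$ particles along the direction of steepest descent of the Kullback-Leibler divergence in the reproducing kernel Hilbert space of a kernel $k$.

This paper concerns stochastic SVGD, introduced by Gallego and R\'ios Insua \cite{GR}, which connects the two groups. It reads
\begin{equation}\label{eq:sde}
\begin{split}
\mathrm{d}X^i_t={}&-\frac1N\sum_{j=1}^N\Big(k(X_t^i-X_t^j)\nabla V(X_t^j)+\nabla k(X_t^i-X_t^j)\Big)\dd t\\
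&+\sum_{j=1}^N\big(\sqrt{2A(X_t)}\big)_{ij}\dd W_t^j,\qquad A_{ij}(\mathbf x)=\frac1N k(x_i-x_j)\,\mathrm{Id},
\end{split}
\end{equation}
with the convention $\nabla k(0)=0$. The drift is that of SVGD. The noise acting on one particle has variance $2k(0)/N$ per unit time, and it is correlated in such a way that \eqref{eq:sde} is reversible with respect to $\Pi:=\rho_\infty^{\otimes N}$. The Dirichlet form is
\begin{equation}\label{eq:form}
\cE_N(f)=\frac1N\sum_{i,j=1}^N\int k(x_i-x_j)\,\nabla_if\cdot\nabla_jf\dd\Pi .
\end{equation}

Duncan, N\"usken and Szpruch \cite[Proposition 3]{DNS} proved that \eqref{eq:sde} is ergodic for $d\ge2$ and a class of Lipschitz kernels, without a rate. N\"usken and Renger \cite{NR} derived its large-deviation functional. They argued, in an informal statement, that for large $N$ and $t$ the speed of convergence is governed by the Stein-Fisher information
\[
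\mathbb D_k^2(\rho)=\iint k(x-y)\,\nabla\log\frac{\rho}{\rho_\infty}(x)\cdot\nabla\log\frac{\rho}{\rho_\infty}(y)\dd\rho(x)\dd\rho(y).
\]
To our knowledge, no rate of convergence for \eqref{eq:sde}, and no bound on its dependence on $N$, has been proved.

More is known about related dynamics. The mean-field equation of SVGD was derived in \cite{LLN}. It converges exponentially under the Stein-log-Sobolev inequality $\lambda\KL(\rho\|\rho_\infty)\le\mathbb D_k^2(\rho)$ of \cite{DNS}. Carrillo, Skrzeczkowski and Warnett \cite{CSW} proved this inequality for weighted kernels whose Fourier transform decays quadratically, by reading $\mathbb D_k^2$ as a pairing of $H^{-1}$ with $H^1$. Rates for Riesz kernels on the torus, local in general and global in the Coulomb case, are given in \cite{CCCF}. For finitely many deterministic particles there are time-averaged bounds \cite{BBG,TH1} and results on uniform-in-time propagation of chaos \cite{BBK,TH2}. SVGD with an added independent Langevin noise is analysed in \cite{BK}. None of these works treats the form \eqref{eq:form}.

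The mean-field inequality does not pass directly to \eqref{eq:sde}. For $d\ge2$, kernels with quadratic Fourier decay are unbounded, so that $A$ is not defined. For bounded kernels, $A$ degenerates at every collision, and typical configurations contain very close pairs. This also separates our problem from the uniform log-Sobolev inequalities for mean-field Langevin systems \cite{GLWZ,W}, where the diffusion matrix is the identity and the interaction sits in the invariant measure.

\subsection{Main results}
We work on $\X=\T^d=\R^d/\Z^d$ or on $\X=\R^d$, with $d\geq2$. The potential $V$ is smooth, and $k$ is continuous and even with a positive and integrable Fourier transform $\hat k$. The particles of a sample are unordered, so the main object is the best constant $\lambda_N$ in the $N$-particle Stein-log-Sobolev inequality
\begin{equation}\label{eq:lsi}
\lambda_N\Ent_\Pi(f^2)\le4\,\cE_N(f)\qquad\text{for all symmetric }f.\tag{SLSI$_N$}
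\end{equation}
We write $\gamma_N$ for the best constant in $\gamma_N\Var_\Pi(f)\le\cE_N(f)$ over symmetric $f$, and $\gamma_N^{\lab}$ for the best constant over all $f$. Thus $\gamma_N^{\lab}\le\gamma_N$, and linearizing \eqref{eq:lsi} gives $\lambda_N\le2\gamma_N$.

On the torus we consider kernels such that, for some $\Lambda\ge1$, $s>\frac d2$ and $\eps\in(0,1]$,
\begin{equation}\label{eq:K}
\frac1\Lambda\le\hat k(\xi)\,(1+|\xi|^2)\,(1+\eps^2|\xi|^2)^{s-1}\le\Lambda\qquad\text{for all }\xi\in\Z^d.\tag{K}
\end{equation}
For $\eps=1$ this class contains the periodic Mat\'ern kernels, and $s=\frac{d+1}2$ corresponds to the Laplace kernel $e^{-|x|}$. For small $\eps$ it describes a Coulomb singularity cut off at distance $\eps$. We set $\Theta_N:=1$ if $d\ge3$ and $\Theta_N:=\log(eN)$ if $d=2$.

\begin{thm}[sharp constant in \eqref{eq:lsi}]\label{thm:main}
Let $\X=\T^d$ and let $k$ satisfy \eqref{eq:K} with $\frac d2<s<\frac d2+1$. There is a constant $C$, depending only on $d,s,\Lambda$ and $V$, such that for all $N\ge2$ and $N^{-1/d}\le\eps\le1$,
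\[
\frac1{C\,\Theta_N^2}\,(N\eps^d)^{-\frac{2(s-1)}d}\le\lambda_N\le2\gamma_N\le C\,(N\eps^d)^{-\frac{2(s-1)}d}.
\]
\end{thm}

Since \eqref{eq:lsi} gives exponential decay of the entropy, and the entropy is superadditive, we obtain the following.

\begin{cor}[rate independent of $N$]\label{cor:main}
In Theorem \ref{thm:main}, let $d\ge3$ and $\eps=N^{-1/d}$. Then $k(0)/N\le CN^{-2/d}$, and there is $\lambda>0$ independent of $N$ such that the law $\mu_t$ of the particles satisfies
\[
\KL(\mu_t\|\Pi)\le e^{-\lambda t}\KL(\mu_0\|\Pi)
\]
for every exchangeable $\mu_0$. If $\mu_0=\rho_0^{\otimes N}$, the law of each particle has divergence at most $e^{-\lambda t}\KL(\rho_0\|\rho_\infty)$ from $\rho_\infty$.
\end{cor}

\begin{rem}
We add some comments on these results.
\begin{itemize}
\item No time average is taken and there is no error floor in $N$. If $\KL(\rho_0\|\rho_\infty)<\infty$, Pinsker's inequality shows that after a time $O(\log N)$ the whole ensemble is close in total variation to $N$ independent samples of $\rho_\infty$.
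\item For the Laplace kernel and $d\ge3$, the rate is of order $N^{-1+1/d}$. The range $s<\frac{d+1}2$ consists of kernels which are not Lipschitz. For such kernels even ergodicity was left to future work in \cite{DNS}.
\item If $f^2=(\rho/\rho_\infty)^{\otimes N}$, then $4\cE_N(f)=(N-1)\mathbb D_k^2(\rho)+k(0)\int|\nabla\log\frac\rho{\rho_\infty}|^2\dd\rho$. Hence, as $N\to\infty$, Theorem \ref{thm:main} with $d\geq3$ and $\eps=N^{-1/d}$ contains the mean-field inequality on the torus for kernels of quadratic Fourier decay.
\item We do not track the dependence of $C$ on $d$ and $V$. For $d=2$ the upper and lower bounds differ by $\log^2N$, and we do not know which is sharp.
\end{itemize}
\end{rem}

The second result covers the whole space and kernels of any finite smoothness. If $\X=\R^d$, we assume that
\begin{equation}\label{eq:V}
e^{-V}\in L^1,\qquad\nabla^jV\in L^\infty\ \text{ for all }j\ge2,\qquad\liminf_{|x|\to\infty}\frac{|\nabla V(x)|}{|x|}>0.\tag{V}
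\end{equation}
Gaussian targets satisfy \eqref{eq:V}. Convexity of $V$ is not required.

\begin{thm}[spectral gap for labelled particles]\label{thm:gap}
Let $\X=\T^d$, or let $\X=\R^d$ and assume \eqref{eq:V}. Suppose that $\hat k(\xi)\ge\Lambda^{-1}(1+|\xi|^2)^{-m}$ for some $\Lambda\geq1$ and some integer $m$. Then there is $C$, independent of $N$, such that
\[
\frac1{CN}\le\gamma_N^{\lab}\le\frac CN\qquad\text{for all }N\ge1.
\]
\end{thm}

In particular, for every Mat\'ern kernel the $\chi^2$-divergence of the law of the particles from $\Pi$ decays at least like $e^{-2t/(CN)}$. The last result shows what cannot be improved.

\begin{thm}[obstructions]\label{thm:fail}
Let $N\ge2$.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} If $k\in C^2$, then $\lambda_N=0$, both on $\T^d$ and on $\R^d$.
\item\label{O2} If $\X=\T^d$ and $V=0$, then for a constant $C$ depending only on $d$,
\[
\gamma_N\le\frac CN\sum_{\xi\in\Z^d}\hat k(\xi)\min\{|\xi|^2,N^{2/d}\}.
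\]
\end{enumerate}
\end{thm}

The two cases have the following consequences.
\begin{itemize}
\item[\ref{O1}:] The inequality \eqref{eq:lsi} fails for the Gaussian kernel and for Mat\'ern kernels with $s>\frac d2+1$. Thus the range of $s$ in Theorem \ref{thm:main} is optimal up to the endpoint.
\item[\ref{O2}:] We have $k(0)/N\ge\gamma_NN^{-2/d}/C$. So no translation-invariant kernel achieves a rate independent of $N$ with less noise than in Corollary \ref{cor:main}. Moreover, by Theorem \ref{thm:gap} and Lemma \ref{lem:moser}, $\gamma_N$ is of order $1/N$ for periodic Mat\'ern kernels with $s>\frac d2+1$.
\end{itemize}
Altogether, for Mat\'ern kernels on $\T^d$ with $d\ge3$ and $s\ne\frac d2+1$, the gap $\gamma_N$ is of order $N^{-\min\{1,2(s-1)/d\}}$. Our lower bounds do not cover the Gaussian kernel.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the notation and reduces Theorem \ref{thm:main} to the uniform target. Section \ref{sec:lsi} proves its lower bound. Section \ref{sec:gap} proves Theorem \ref{thm:gap}. Section \ref{sec:fail} proves Theorem \ref{thm:fail} and the upper bound in Theorem \ref{thm:main}. The classical results that we use are stated in Appendix \ref{app}.

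\section{Preliminaries and Notation}\label{sec:prelim}

Constants $C,c>0$ may change from line to line. Unless we say otherwise, they do not depend on $N$, on $\eps$, or on the scales $h,\ell$ introduced below. We write $a\asymp b$ if $cb\le a\le Cb$.

\step{The Dirichlet form as a dual norm}
For a vector field $v$ put
\[
L_vf(\mathbf x):=\sum_{i=1}^Nv(x_i)\cdot\nabla_if(\mathbf x),\qquad\|v\|_k^2:=\sum_\xi\frac{|\hat v(\xi)|^2}{\hat k(\xi)}.
\]
On $\R^d$, sums over $\xi$ are replaced by integrals. Passing to Fourier variables, we find $\cE_N(f)=\frac1N\int\Gamma_k(f)\dd\Pi$, where
\begin{equation}\label{eq:dual}
\Gamma_k(f):=\sum_\xi\hat k(\xi)\Big|\sum_{j=1}^Ne^{-2\pi i\xi\cdot x_j}\nabla_jf\Big|^2=\sup_{\|v\|_k\le1}|L_vf|^2 .
\end{equation}

\step{The process}
We have $\Gamma_k(f)=\sum_a|L_{v_a}f|^2$ for an orthonormal basis $(v_a)$ of smooth fields, so $\cE_N$ is closable on $C_c^\infty(\X^N)$. Its closure generates a conservative Markov semigroup which is reversible for $\Pi$ and commutes with permutations. The law $\mu_t$ is defined by this semigroup. If $k$ is smooth away from the origin, as Mat\'ern kernels are, it is the law of the solution to \eqref{eq:sde}. Indeed, the coefficients are then smooth and elliptic away from collisions, and collisions have zero capacity because they have codimension $d\ge2$ and $A$ is bounded; see \cite{FOT}. It is enough to check our inequalities for smooth $f$. In \eqref{eq:lsi} we may also take $f>0$, by passing to $\sqrt{f^2+\delta}$. The decay of entropy and variance follows from them in the usual way \cite[Chapters 4 and 5]{BGL}.

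\step{Entropy}
For $F>0$ on a probability space and a $\sigma$-algebra $\mathcal G$, let
\[
\Ent(F\,|\,\mathcal G):=\E[F\log F]-\E\big[\E[F|\mathcal G]\log\E[F|\mathcal G]\big].
\]
This number decreases as $\mathcal G$ grows, and it equals $\Ent(F)$ for trivial $\mathcal G$. For a product reference measure we use two standard facts. First, $\Ent(F)$ is at most the sum over $j$ of the entropies conditional on all factors but the $j$-th (subadditivity). Second, the divergence of a law is at least the sum of the divergences of its marginals (superadditivity).

The function $\Psi(a|b):=a\log\frac ab-a+b$ is jointly convex, and $\Psi(a|b)\ge(\sqrt a-\sqrt b)^2$. If $a$ is the mean of $\rho$ with respect to a weight $w\geq0$, then
\begin{equation}\label{eq:pyth}
\int w\,\Psi(\rho|b)=\int w\,\Psi(\rho|a)+\Psi(a|b)\int w .
\end{equation}
We also have
\begin{equation}\label{eq:tri}
\Psi(a|1)\le2\Psi(a|b)+(b-1)^2 .
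\end{equation}
To see this, write $\Psi(a|1)=\Psi(a|b)+\Psi(b|1)+(a-b)\log b$ and use Young's inequality $au\le\Psi(a|b)+b(e^u-1)$ with $u=\log b$.

\step{Norms on the cube}
Let $Q=(0,1)^d$ and $q=d+1$. For $v\in C_c^\infty(Q;\R^d)$, extended by zero, let $|v|_s^2:=\int_{\R^d}|2\pi\xi|^{2s}|\hat v|^2\dd\xi$. For $h,\ell\in(0,1]$ define
\[
[v]_h^2:=\|\nabla v\|_{L^2}^2+h^{2s-2}|v|_s^2,\qquad\|v\|_\ell^2:=\|\nabla v\|_{L^2}^2+\ell^{2q-2}\|\nabla^qv\|_{L^2}^2 .
\]
The Hilbert norm dual to $\|\cdot\|_\ell$ is denoted by $\|\cdot\|_{\ell,*}$. For $1<s<q$ and $\ell\ge h$, Plancherel's theorem gives
\begin{equation}\label{eq:compare}
[v]_h^2\le2\|v\|_\ell^2 .
\end{equation}
Let $\kappa(\ell):=\ell^{2-d}$ if $d\ge3$ and $\kappa(\ell):=\log(e/\ell)$ if $d=2$. We have $\|v\|_{L^2}\le C\|\nabla v\|_{L^2}$, so the Cauchy-Schwarz inequality with the weight $1+|\xi|^2+\ell^{2q-2}|\xi|^{2q}$ yields
\begin{equation}\label{eq:sup}
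\|v\|_{L^\infty}^2+\ell^2\|\nabla v\|_{L^\infty}^2\le C\kappa(\ell)\|v\|_\ell^2 .
\end{equation}
In analogy with \eqref{eq:dual}, for an open box $B\subseteq Q$ we set
\[
\Gamma_h(f):=\sup_{v\in C_c^\infty(Q),\,[v]_h\le1}|L_vf|^2,\qquad\Gamma^B(f):=\sup_{v\in C_c^\infty(B),\,|v|_s\le1}|L_vf|^2 .
\]

\begin{lem}[reduction to the uniform target]\label{lem:moser}
Let $\X=\T^d$ and assume \eqref{eq:K}. Replacing $V$ by $0$ changes $\lambda_N$ and $\gamma_N$ by factors which are bounded above and below independently of $N$ and $\eps$.
\end{lem}
\begin{proof}
By Moser's theorem \cite{M}, a smooth diffeomorphism $\Phi$ of $\T^d$ maps Lebesgue measure to $\rho_\infty$. The push-forward $\Phi_*v=(D\Phi\,v)\circ\Phi^{-1}$ is an isomorphism of $H^1$ and of $H^s$. By \eqref{eq:K},
\begin{equation}\label{eq:knorm}
\|v\|_k^2\asymp\|v\|_{H^1(\T^d)}^2+\eps^{2s-2}\|v\|_{H^s(\T^d)}^2,
\end{equation}
so $\|\Phi_*v\|_k\asymp\|v\|_k$. With $\Phi$ acting on each particle, $L_v(f\circ\Phi)=(L_{\Phi_*v}f)\circ\Phi$. The claim follows from \eqref{eq:dual}.
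\end{proof}

\section{Kernels that satisfy the $N$-particle inequality}\label{sec:lsi}

In this section $\frac d2<s<\frac d2+1$, and the reference measure is Lebesgue measure on $Q^N$. We first outline the argument.

Each particle receives a random label which records its position up to a distance $h$. The entropy is then the sum of the entropy of the labels and a remainder $\Delta$, as in the two-scale method of \cite{LY,GOVW}. We reveal the labels one at a time and apply a one-particle inequality to the conditional law of the next particle. The use of conditional laws in mean-field inequalities appears in \cite{CRW}. The new point here is that the gradient of this conditional law is a conditional average over \emph{all} particles not yet revealed. By exchangeability, that average is close to the one which appears in the Dirichlet form, and the error is controlled by $\Delta$.

It remains to bound $\Delta$, which is at most the sum of the entropies in boxes of side about $h$. After rescaling, each box poses the original problem with at most $N$ particles, and we gain a factor $h^{d+2-2s}$. Since $s<\frac d2+1$, this closes a recursion in $N$.

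\subsection{Labels and the local entropy}
Fix an integer $M\ge1$ and let $h=1/M$. Let $\theta(t)=\cos^2(\pi t/2)$ for $|t|<1$, and $\theta(t)=0$ otherwise. For a \emph{label} $c\in\{0,\dots,M\}^d$, put
\[
\chi_c(x):=\prod_{j=1}^d\theta(Mx_j-c_j),\qquad B_c:=\{x\in Q:\chi_c(x)>0\},\qquad m_c:=\int_Q\chi_c .
\]
Then $\sum_c\chi_c=1$ on $Q$, $|\nabla\chi_c|\le Ch^{-1}\sqrt{\chi_c}$ and $m_c\asymp h^d$. The sides of the box $B_c$ have length $h$ or $2h$, and each point lies in at most $2^d$ of these boxes. We write $c\sim c'$ if $\max_j|c_j-c'_j|\le1$. In that case $\int_Q\chi_c\chi_{c'}\asymp h^d$, and otherwise $B_c\cap B_{c'}=\emptyset$.

For a smooth positive probability density $\rho$ on $\overline Q$, we define the local means and the local entropy by
\[
a_c:=\frac1{m_c}\int_Q\chi_c\,\rho,\qquad\cL(\rho):=\sum_c\int_Q\chi_c\,\Psi(\rho|a_c).
\]
The functional $\cL$ is convex, because $\Psi$ is jointly convex.

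\begin{lem}\label{lem:local}
We have
\begin{equation}\label{eq:osc}
h^d\sum_{c\sim c'}(\sqrt{a_c}-\sqrt{a_{c'}})^2+\sum_c\int_{B_c}(\sqrt\rho-\sqrt{a_c})^2\le C\cL(\rho).
\end{equation}
Moreover, for $h\le\ell\le1$, the functionals $y_c(v):=\frac1{m_ca_c}\int_Q\chi_c\,v\cdot\nabla\rho$ satisfy
\begin{equation}\label{eq:yc}
\sum_cm_ca_c\,\|y_c\|_{\ell,*}^2\le C\,\frac{\kappa(\ell)}{h^2}\,\cL(\rho).
\end{equation}
\end{lem}
\begin{proof}
Multiply $(\sqrt{a_c}-\sqrt{a_{c'}})^2\le2\Psi(\rho|a_c)+2\Psi(\rho|a_{c'})$ by $\chi_c\chi_{c'}$, integrate and sum. This bounds the first term in \eqref{eq:osc}. For the second term, insert $1=\sum_{c'\sim c}\chi_{c'}$ on $B_c$ and use $(\sqrt\rho-\sqrt{a_c})^2\le2\Psi(\rho|a_{c'})+2(\sqrt{a_c}-\sqrt{a_{c'}})^2$.

Now let $\|v\|_\ell\le1$. By \eqref{eq:sup}, $|\divv(\chi_cv)|^2\le C\kappa(\ell)h^{-2}\chi_c$. Since $v$ has compact support in $Q$, integration by parts and the Cauchy-Schwarz inequality give
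\begin{align*}
|m_ca_c\,y_c(v)|^2&=\Big|\int_Q\divv(\chi_cv)\,(\rho-a_c)\Big|^2\\
&\le C\frac{\kappa(\ell)}{h^2}\int_{B_c}(\sqrt\rho-\sqrt{a_c})^2\int_Q\chi_c(\sqrt\rho+\sqrt{a_c})^2 .
\end{align*}
The last integral is at most $4m_ca_c$. Hence \eqref{eq:yc} follows from \eqref{eq:osc}.
\end{proof}

\subsection{The inequality for one particle}
The next lemma bounds the entropy by a negative Sobolev norm of the gradient, up to a local defect. The passage from the $H^{-1}$ norm of a gradient to an $L^2$ norm, and from there to the entropy, is the mechanism used in \cite{CSW}. On the cube we obtain it from Bogovski\u{\i}'s operator.

\begin{lem}\label{lem:one}
Let $\ell=1/R$ for an integer $1\le R\le M$. Then
\[
\int_Q\rho\log\rho\le C\|\nabla\rho\|_{\ell,*}^2+C\,\frac{\ell^2}{h^2}\,\cL(\rho).
\]
\end{lem}
\begin{proof}
Divide $Q$ into open cubes $D$ of side $\ell$, and let $H_D:=\inf_{b>0}\int_D\Psi(\rho|b)$.

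\step{Entropy inside the cubes}
The set $G_D$ of labels $c$ with $B_c\cap D\ne\emptyset$ is a product of integer intervals, each with at most $C\ell/h$ points. Every label belongs to at most $3^d$ of the sets $G_D$. By \eqref{eq:pyth},
\[
\int_D\Psi(\rho|b)\le\sum_{c\in G_D}\Big(\int_Q\chi_c\Psi(\rho|a_c)+m_c\Psi(a_c|b)\Big).
\]
We minimize in $b$ using Lemma \ref{lem:discrete}, sum over $D$, and apply \eqref{eq:osc}. This gives
\begin{equation}\label{eq:HD}
\sum_DH_D\le C\,\frac{\ell^2}{h^2}\,\cL(\rho).
\end{equation}

\step{Weighted means}
Let $\beta$ be the multiple of $\prod_j\sin^q(\pi x_j)$ with integral $1$ on $Q$. Let $\beta_D$ be its rescaling to $D$, with mean value $1$ on $D$ and extended by zero. Put $b_D:=\ell^{-d}\int\beta_D\rho$. We claim that
\begin{equation}\label{eq:bD}
\int_D\Psi(\rho|b_D)\le CH_D .
\end{equation}
By scaling and homogeneity we may assume that $D=Q$ and $\int_Q\rho=1$. Write $H=H_D=\int\rho\log\rho$ and $b=b_D$. The left-hand side of \eqref{eq:bD} equals $H+b-1-\log b$. Pinsker's inequality gives $|b-1|\le\|\beta\|_\infty\sqrt{2H}$. If this bound is at most $\frac12$, then $b-1-\log b\le2(b-1)^2\le CH$. Otherwise $H$ is bounded below by a positive constant. In that case we use $b\le\|\beta\|_\infty$ together with Jensen's inequality and the entropy inequality:
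\[
-\log b\le\int\rho\log\frac1\beta\le2q\Big(H+\log\int\beta^{-\frac1{2q}}\Big)\le CH .
\]
This proves \eqref{eq:bD}.

\step{Duality}
Let $\bar b:=\ell^d\sum_Db_D$, $S:=\ell^d\sum_D(b_D-\bar b)^2$ and $\phi:=\sum_D(b_D-\bar b)\beta_D$. Then $\phi\in H_0^{q-1}(Q)$ has mean zero, and
\[
\int_Q\phi\rho=S,\qquad\|\phi\|_{L^2}^2+\ell^{2q-2}\|\phi\|_{H^{q-1}}^2\le CS .
\]
Lemma \ref{lem:bog} provides $v\in H_0^q(Q)$ with $\divv v=\phi$ and $\|v\|_\ell^2\le CS$. Since $S=-\int v\cdot\nabla\rho$, we obtain $S\le C\|\nabla\rho\|_{\ell,*}^2$.

\step{Conclusion}
By \eqref{eq:tri},
\[
\int_Q\rho\log\rho=\int_Q\Psi(\rho|1)\le2\sum_D\int_D\Psi(\rho|b_D)+S+(\bar b-1)^2 .
\]
As $\bar b\le\|\beta\|_\infty$, joint convexity gives $(\bar b-1)^2\le C\Psi(1|\bar b)\le C\sum_D\int_D\Psi(\rho|b_D)$. The lemma now follows from \eqref{eq:HD} and \eqref{eq:bD}.
\end{proof}

\subsection{From one particle to $N$ particles}
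For a box $B$, let $\mathcal F_B$ be the $\sigma$-algebra on $Q^N$ generated by the set $I_B:=\{i:x_i\in B\}$ and the positions $(x_i)_{i\notin I_B}$. Given $\mathcal F_B$, the remaining positions are uniform on $B^{I_B}$. We set
\[
M_N:=\max\{1,\lfloor N^{1/d}/\Theta_N\rfloor\},
\]
so that $M_N\le N^{1/d}$ and $M_N\asymp N^{1/d}/\Theta_N$.

\begin{prop}\label{prop:two}
Let $N\geq2$ and $h=1/M$ with $1\le M\le M_N$. Every smooth positive symmetric $f$ on $\overline Q^N$ satisfies
\[
\Ent(f^2)\le\frac CN\int_{Q^N}\Gamma_h(f)+C\sum_c\Ent(f^2\,|\,\mathcal F_{B_c}).
\]
\end{prop}
\begin{proof}
We normalize $F=f^2$ to be a probability density. Let $\mathbf X=(X_1,\dots,X_N)$ have density $F$. Given $\mathbf X$, draw independent labels $\mathbf c=(\mathsf c_1,\dots,\mathsf c_N)$, with $\mathsf c_i=c$ having probability $\chi_c(X_i)$. The symbol $\E$ refers to this law. The same construction with $F=1$ is the reference law. Under the reference law the labels are independent with distribution $m=(m_c)$, and given the labels the positions are independent with laws $\nu_{\mathsf c_i}$, where $\nu_c:=\chi_c\dd x/m_c$.

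\step{Splitting the entropy}
By the chain rule,
\[
\Ent(F)=\KL(\mathrm{Law}(\mathbf c)\|m^{\otimes N})+\Delta,\qquad\Delta:=\E\KL\Big(\mathrm{Law}(\mathbf X|\mathbf c)\,\Big\|\bigotimes_i\nu_{\mathsf c_i}\Big).
\]
Equivalently, $\Delta=\Ent(F\,|\,\mathbf c)$ under the reference law. Let $\rho_i$ be the density of $X_i$ given $\mathsf c_{<i}=(\mathsf c_1,\dots,\mathsf c_{i-1})$. Given $X_i$, the label $\mathsf c_i$ is independent of $\mathsf c_{<i}$. So the chain rule and the data processing inequality give
\begin{equation}\label{eq:chain}
\Ent(F)\le\Delta+\sum_{i=1}^N\E\int_Q\rho_i\log\rho_i .
\end{equation}

\step{Bounds in terms of $\Delta$}
Let $\rho_i^*$ be the density of $X_i$ given all labels except $\mathsf c_i$. The density of $X_i$ given $\mathbf c$ is proportional to $\chi_{\mathsf c_i}\rho_i^*$. Averaging first over $\mathsf c_i$, we find
\[
\E\KL(\mathrm{Law}(X_i|\mathbf c)\|\nu_{\mathsf c_i})=\E\cL(\rho_i^*).
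\]
By superadditivity these $N$ numbers add up to at most $\Delta$, and by symmetry they are equal. Since $\rho_i=\E[\rho_i^*|\mathsf c_{<i}]$ and $\cL$ is convex,
\begin{equation}\label{eq:Lbound}
\E\cL(\rho_i)\le\E\cL(\rho_i^*)\le\frac\Delta N .
\end{equation}
Now define the random linear functionals
\[
Y_j(v):=\E\big[v(X_j)\cdot\nabla_j\log F(\mathbf X)\,\big|\,\mathbf c\big]=\frac{\int\chi_{\mathsf c_j}\,v\cdot\nabla\rho_j^*}{\int\chi_{\mathsf c_j}\,\rho_j^*}.
\]
We apply \eqref{eq:yc} to $\rho_j^*$ and use \eqref{eq:Lbound}. For $h\le\ell\le1$, this yields
\begin{equation}\label{eq:Ybound}
\E\|Y_j\|_{\ell,*}^2\le C\,\frac{\kappa(\ell)}{h^2}\,\frac\Delta N .
\end{equation}

\step{Exchangeability}
Fix $i$ and let $n=N-i+1$. For every $j\ge i$, the density of $X_j$ given $\mathsf c_{<i}$ is $\rho_i$. Consequently,
\[
\E[Y_j(v)\,|\,\mathsf c_{<i}]=\frac{\int v(x_j)\cdot\nabla_jF\,\prod_{l<i}\chi_{\mathsf c_l}(x_l)\dd\mathbf x}{\int F\,\prod_{l<i}\chi_{\mathsf c_l}(x_l)\dd\mathbf x}=\int_Qv\cdot\nabla\rho_i .
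\]
Therefore $\nabla\rho_i=\E[\frac1n\sum_{j\ge i}Y_j\,|\,\mathsf c_{<i}]$. The sequence $(Y_j)$ is exchangeable. Let $a=\E\|Y_1\|_{\ell,*}^2$ and $b=\E\langle Y_1,Y_2\rangle_{\ell,*}$, so that $|b|\le a$. An average of $n$ distinct terms has second moment $b+(a-b)/n$. Comparing with the average of all $N$ terms and using Jensen's inequality, we get
\[
\E\|\nabla\rho_i\|_{\ell,*}^2\le\E\Big\|\frac1N\sum_{j=1}^NY_j\Big\|_{\ell,*}^2+\frac{2a}n .
\]
Next, $\sum_jY_j(v)=\E[2L_vf/f\,|\,\mathbf c]$. By Jensen's inequality and \eqref{eq:compare}, the first term on the right is at most $8N^{-2}\int\Gamma_h(f)$. Together with Lemma \ref{lem:one}, \eqref{eq:Lbound} and \eqref{eq:Ybound}, this gives, for every $\ell$ allowed in Lemma \ref{lem:one},
\begin{equation}\label{eq:each}
\E\int_Q\rho_i\log\rho_i\le\frac C{N^2}\int_{Q^N}\Gamma_h(f)+\frac{C\Delta}{Nh^2}\Big(\frac{\kappa(\ell)}n+\ell^2\Big).
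\end{equation}

\step{Choice of the scale}
We take $\ell=\ell_n:=1/\min\{M,\lfloor n^{1/d}\rfloor\}$. Then $n^{-1/d}\le\ell_n\le\max\{h,2n^{-1/d}\}$. If $d\ge3$, we have $\kappa(\ell_n)/n\le\ell_n^2$ and $\sum_nn^{-2/d}\le CN^{1-2/d}\le CNh^2$. If $d=2$, we have $\sum_n(\kappa(\ell_n)+4)/n\le C\Theta_N^2\le CNh^2$. In both cases,
\[
\sum_{n=1}^N\Big(\frac{\kappa(\ell_n)}n+\ell_n^2\Big)\le CNh^2 .
\]
Summing \eqref{eq:each} and using \eqref{eq:chain}, we obtain $\Ent(F)\le\frac CN\int\Gamma_h(f)+C\Delta$.

\step{Localization of $\Delta$}
We now work under the reference law. Given $\mathbf c$, the groups $(X_i)_{i:\,\mathsf c_i=c}$ are independent as $c$ varies. By subadditivity, $\Delta\le\sum_c\Ent(F\,|\,\mathcal G_c)$, where $\mathcal G_c$ is generated by $\mathbf c$ and the positions of the particles whose label is not $c$. A particle with label $c$ lies in $B_c$ almost surely. Hence $\mathcal F_{B_c}\subseteq\mathcal G_c$ up to null sets, and $\Ent(F\,|\,\mathcal G_c)\le\Ent(F\,|\,\mathcal F_{B_c})$.
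\end{proof}

\subsection{The entropy in small boxes}
Let $K_n\in[0,\infty]$ be the best constant in
\begin{equation}\label{eq:Kn}
\Ent(f^2)\le K_n\int_{Q^n}\Gamma^Q(f)
\end{equation}
for smooth positive symmetric $f$ on $\overline Q^n$. Put $K_N^*:=\max_{1\le n\le N}K_n$.

\begin{lem}\label{lem:finite}
For each $n\geq1$, $K_n$ is finite.
\end{lem}
\begin{proof}
Here the constants may depend on $n$. Let $\Omega$ be the convex set of those $\mathbf x\in Q^n$ whose first coordinates satisfy $x_{1,1}<\dots<x_{n,1}$. By symmetry, it is enough to prove \eqref{eq:Kn} on $\Omega$. Let $\delta(\mathbf x)$ be the distance to $\partial\Omega$. Each particle is at distance at least $\delta$ from $\partial Q$ and from the other particles. Fix $\zeta\in C_c^\infty(\{|x|<\frac12\})$ with $\zeta(0)=1$. For a unit vector $e$, the field $v(x)=\zeta((x-x_i)/\delta)\,e$ satisfies $L_vf(\mathbf x)=e\cdot\nabla_if(\mathbf x)$ and $|v|_s^2=C\delta^{d-2s}$. Therefore
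\[
\delta^{2\alpha}|\nabla f|^2\le C\,\Gamma^Q(f),\qquad\alpha:=s-\tfrac d2\in(0,1).
\]
Lemma \ref{lem:weighted} now bounds $\inf_b\|f-b\|_{L^p(\Omega)}^2$ by $C\int_\Omega\Gamma^Q(f)$ for some $p>2$. We conclude by \eqref{eq:rothaus}.
\end{proof}

\begin{lem}\label{lem:boxes}
For $f$ as in Proposition \ref{prop:two},
\[
\sum_c\Ent(f^2\,|\,\mathcal F_{B_c})\le CK_N^*\,h^d\int_{Q^N}\Gamma_h(f).
\]
\end{lem}
\begin{proof}
Let $T$ be the affine map with positive diagonal linear part that sends $Q$ onto $B_c$. The push-forward $v$ of a field $u$ by $T$ satisfies $|v|_s^2\asymp h^{d+2-2s}|u|_s^2$. Given $\mathcal F_{B_c}$, the function $f$ is symmetric in the particles lying in $B_c$, and there are at most $N$ of them. Fields supported in $B_c$ act only on these particles. We apply \eqref{eq:Kn} after the change of variables $T$ and integrate, which gives
\begin{equation}\label{eq:box}
\Ent(f^2\,|\,\mathcal F_{B_c})\le CK_N^*\,h^{d+2-2s}\int_{Q^N}\Gamma^{B_c}(f).
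\end{equation}

Next, let $v_c\in C_c^\infty(B_c)$ and $v=\sum_cv_c$. Write $s=j+t$ with $j$ an integer and $0\le t<1$. If $t>0$, then $|v|_s^2$ is a constant multiple of
\[
\iint_{\R^d\times\R^d}\frac{|\nabla^jv(x)-\nabla^jv(y)|^2}{|x-y|^{d+2t}}\dd x\dd y .
\]
For each pair $(x,y)$, at most $2^{d+1}$ of the fields $v_c$ contribute. Thus $|v|_s^2\le C\sum_c|v_c|_s^2$, and the same holds for $t=0$. The Poincar\'e inequality for compactly supported functions gives $\|\nabla v_c\|_{L^2}\le Ch^{s-1}|v_c|_s$. Hence
\[
[v]_h^2\le Ch^{2s-2}\sum_c|v_c|_s^2 .
\]
Fix $\mathbf x$ and choose $v_c=(L_{u_c}f(\mathbf x))\,u_c$, where $u_c\in C_c^\infty(B_c)$ and $|u_c|_s\le1$. For $S:=\sum_c|L_{u_c}f(\mathbf x)|^2$ we get $S=L_vf(\mathbf x)\le Ch^{s-1}\sqrt{S\,\Gamma_h(f)(\mathbf x)}$. Taking the supremum over the $u_c$ yields $\sum_c\Gamma^{B_c}(f)\le Ch^{2s-2}\Gamma_h(f)$. It remains to sum \eqref{eq:box} over $c$.
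\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}
\begin{proof}
By Proposition \ref{prop:two} and Lemma \ref{lem:boxes}, there is $C_0=C_0(d,s)$ such that
\begin{equation}\label{eq:master}
\Ent(f^2)\le C_0\Big(\frac1N+K_N^*h^d\Big)\int_{Q^N}\Gamma_h(f),\qquad h=\frac1M,\quad1\le M\le M_N .
\end{equation}
We use \eqref{eq:master} twice, with different values of $h$.

\step{A fixed scale}
Since $d+2-2s>0$, we can fix $M$ such that $C_0h^{d+2-2s}\le\frac12$. Choose $N_0\geq2$ such that $M_N\ge M$ for all $N\ge N_0$. We have $\Gamma_h\le h^{2-2s}\Gamma^Q$, so \eqref{eq:master} implies
\[
K_N\le C_0h^{2-2s}+\tfrac12K_N^*\qquad\text{for }N\ge N_0 .
\]
Consequently $K_N^*\le\max\{K_{N_0}^*,\,C_0h^{2-2s}+\frac12K_N^*\}$ for all $N$. By Lemma \ref{lem:finite}, $K_N^*$ is finite. Therefore
\[
\sup_NK_N^*\le\max\{K_{N_0}^*,\,2C_0h^{2-2s}\}<\infty .
\]

\step{The interparticle scale}
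Now take $h=1/M_N$, so that $h\ge N^{-1/d}$ and $h^d\le C\Theta_N^2/N$. Then \eqref{eq:master} becomes
\begin{equation}\label{eq:cube}
\Ent(f^2)\le C\,\frac{\Theta_N^2}N\int_{Q^N}\Gamma_h(f).
\end{equation}
By Lemma \ref{lem:moser} we may assume that $V=0$, and we identify $\T^d$ with $Q$ up to a null set. The periodic extension of $v\in C_c^\infty(Q)$ satisfies $\|v\|_{H^1(\T^d)}\le C\|\nabla v\|_{L^2}$ and $\|v\|_{H^s(\T^d)}\le C|v|_s$. By \eqref{eq:knorm} and $\eps N^{1/d}\ge1$,
\[
\|v\|_k^2\le C\big(\|\nabla v\|_{L^2}^2+\eps^{2s-2}|v|_s^2\big)\le C(\eps N^{1/d})^{2s-2}[v]_h^2 .
\]
Thus $\Gamma_h(f)\le C(N\eps^d)^{2(s-1)/d}\,\Gamma_k(f)$, and \eqref{eq:cube} is the desired bound.
\end{proof}

\section{The spectral gap for labelled particles}\label{sec:gap}

To prove Theorem \ref{thm:gap}, we keep in \eqref{eq:dual} only fields whose flows preserve $\rho_\infty$. These flows act by orthogonal operators on $L^2$. This lets us deduce the estimate for $N$ particles from an estimate for two particles. The comparison of $U\otimes U'$ with $U\otimes\overline U$ on which the deduction rests is familiar from the theory of unitary representations; see \cite{B}.

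If $v_a$ is a smooth compactly supported field with $\divv(\rho_\infty v_a)=0$, we denote its flow, acting on all particles at once, by $\Phi_t^a$. We write $L_a$ for the generator of the group $f\mapsto f\circ\Phi_t^a$ on $L^2(\rho_\infty^{\otimes n})$. In the sense of distributions, $L_a=L_{v_a}$. In this section $\|\cdot\|$ is the norm of $L^2(\rho_\infty^{\otimes n})$.

\subsection{Two particles}
\begin{lem}\label{lem:pair}
Under the assumptions of Theorem \ref{thm:gap}, there is a countable family $(v_a)$ of such fields with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $N$ and every smooth $f$, $\sum_a|L_af|^2\le C\,\Gamma_k(f)$.
\item If $G\in L^2(\rho_\infty^{\otimes2})$ belongs to the domain of every $L_a$, then
\[
\Var(G)\le C\cD(G),\qquad\cD(G):=\sum_a\|L_aG\|^2 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
We begin with $\X=\R^d$, and we may assume that $\cD(G)<\infty$.

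\step{Fields at infinity}
Take $\eta\in C_c^\infty(\R^d)$ with $\sum_{z\in\Z^d}\eta(x-z)^2=1$. Let $(\psi_b)$ be the family of functions $\eta(x-z)\cos(2\pi x_r)$ and $\eta(x-z)\sin(2\pi x_r)$, for $z\in\Z^d$ and $1\le r\le d$. Then $\sum_b\psi_b\nabla\psi_b=0$, and $P:=\sum_b\nabla\psi_b\otimes\nabla\psi_b$ is smooth and periodic with $P\ge4\pi^2\mathrm{Id}$. Since $d\ge2$, also $\widetilde P:=(\tr P)\mathrm{Id}-P\ge4\pi^2\mathrm{Id}$.

Let $\langle x\rangle=\sqrt{1+|x|^2}$ and $U=V+\log\langle x\rangle$. For $a=(b,j,l)$ with $j<l$, define
\begin{align*}
v_a&:=e^V\big(\partial_l(e^{-U}\psi_b)\,e_j-\partial_j(e^{-U}\psi_b)\,e_l\big),\\
u_a&:=v_a\cdot\nabla U=\langle x\rangle^{-1}(\partial_l\psi_b\,\partial_jU-\partial_j\psi_b\,\partial_lU).
\end{align*}
We have $\divv(e^{-V}v_a)=0$. By \eqref{eq:V}, the $v_a$ and the $u_a$ are uniformly bounded in every $C^j$. Their supports have bounded diameter and bounded overlap. Using $\sum_b\psi_b\nabla\psi_b=0$, we compute
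\[
W:=\sum_au_av_a=\langle x\rangle^{-2}\widetilde P\,\nabla U .
\]
In particular, $|W|+|\divv W|\le C/\langle x\rangle$ and $\sum_au_a^2=W\cdot\nabla U\le C$. By \eqref{eq:V}, for large $|x|$,
\begin{equation}\label{eq:lyap}
-\sum_av_a\cdot\nabla u_a=\nabla V\cdot W-\divv W\ge c .
\end{equation}

\step{The estimate outside a compact set}
Let $R$ be large. Let $\zeta:\R^d\to[0,1]$ be smooth, equal to $0$ for $|x|\le R/2$ and to $1$ for $|x|\ge R$, with $|\nabla\zeta|\le C/R$. The flow preserves the measure, so
\[
-\int G^2\,\big(v_a\cdot\nabla(\zeta^2u_a)\big)(x)\dd\rho_\infty^{\otimes2}=2\int G\,L_aG\,(\zeta^2u_a)(x)\dd\rho_\infty^{\otimes2}.
\]
We sum over $a$ and use \eqref{eq:lyap} and $|W\cdot\nabla\zeta|\le CR^{-2}$. With constants independent of $R$, this gives
\[
\int G^2\zeta^2(x)\dd\rho_\infty^{\otimes2}\le CR^{-2}\|G\|^2+C\|G\|\,\cD(G)^{1/2}.
\]
The same holds with the second variable $y$ in place of $x$. We add the two inequalities and fix $R$ large enough. With $Q_R=(-R,R)^d$, Young's inequality then yields
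\begin{equation}\label{eq:outer}
\|G\|^2\le C\int_{Q_R\times Q_R}G^2\dd\rho_\infty^{\otimes2}+C\cD(G).
\end{equation}

\step{The estimate on a compact set}
Choose a basis of the affine divergence-free fields. Each of its elements has the form $w_j=\sum_l\partial_l\omega_{jl}$ for an antisymmetric polynomial matrix $\omega$. Cutting off $\omega$ outside $Q_R$, we make $w$ compactly supported and keep it divergence-free. We add the finitely many fields $e^Vw$ to our family. This can only increase $\cD$.

Let $x\ne y$ in $Q_R$ and $p,p'\in\R^d$. Because $d\ge2$, a traceless matrix can send $x-y$ to any given vector. Hence there is an affine divergence-free $w$ with $e^{V(x)}w(x)=p$ and $e^{V(y)}w(y)=p'$, whose coefficients are at most $C(|p|+|p'|)/|x-y|$. It follows that $G\in H^1_{\rm loc}$ away from the diagonal of $Q_R\times Q_R$, and that there
\[
|x-y|^2|\nabla G|^2\le C\sum_a|L_aG|^2 .
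\]
Consider the four convex sets $\{(x,y)\in Q_R\times Q_R:\pm(x_j-y_j)>0\}$, $j=1,2$. In each of them the distance to the boundary is at most $|x-y|$, so Lemma \ref{lem:weighted} with $\alpha=1$ applies. They cover $Q_R\times Q_R$ up to a null set, and each set with $j=1$ overlaps each set with $j=2$. Hence there is a constant $b$ such that
\[
\int_{Q_R\times Q_R}|G-b|^2\dd\rho_\infty^{\otimes2}\le C\cD(G).
\]
Applying \eqref{eq:outer} to $G-b$ proves (ii).

\step{The torus}
Any two points of $\T^d$ lie in a common open cube of side $\frac34$. By compactness, finitely many products $Q'\times Q'$ of such cubes cover the connected set $\T^d\times\T^d$. We apply the previous step in each $Q'$ and compare the constants $b$ on the overlaps. This proves (ii) with a finite family.

\step{Proof of {\rm(i)}}
The bounds on the fields and on the overlap of their supports imply
\[
\Big\|\sum_at_av_a\Big\|_k^2\le C\Big\|\sum_at_av_a\Big\|_{H^m}^2\le C\sum_at_a^2 .
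\]
We take $t_a=L_af(\mathbf x)$ and use \eqref{eq:dual}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}
\begin{proof}
If $f(\mathbf x)=g(x_1)$, then $\cE_N(f)=\frac{k(0)}N\int|\nabla g|^2\dd\rho_\infty$. This gives the upper bound.

For the lower bound, let $f\in C_c^\infty(\X^N)$. Let $E_i$ be integration in $x_i$ against $\rho_\infty$, and put $f_i:=E_1\cdots E_{i-1}(1-E_i)f$. These mutually orthogonal projections commute with the flows. Hence
\begin{equation}\label{eq:orth}
\Var_\Pi(f)=\sum_i\|f_i\|^2,\qquad\sum_i\|L_af_i\|^2\le\|L_af\|^2 .
\end{equation}
Regard $f_i$ as the kernel of a Hilbert-Schmidt operator $T$ which maps functions of the other $N-1$ variables to functions of $x_i$. Its range consists of functions of mean zero. Let $G(x,y)$ be the kernel of $(TT^*)^{1/2}$. Then $G$ has mean zero and $\|G\|=\|f_i\|$.

Replacing $f_i$ by $f_i\circ\Phi_t^a$ multiplies $T$ on the left and on the right by orthogonal operators. The right factor cancels in $TT^*$, so $G$ is replaced by $G\circ\Phi_t^a$. By Lemma \ref{lem:AY},
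\[
\|G\circ\Phi_t^a-G\|\le\sqrt2\,\|f_i\circ\Phi_t^a-f_i\|\le\sqrt2\,|t|\,\|L_af_i\| .
\]
Thus $G$ lies in the domain of $L_a$, and $\|L_aG\|^2\le2\|L_af_i\|^2$. Lemma \ref{lem:pair}(ii) gives $\|f_i\|^2\le C\sum_a\|L_af_i\|^2$. By \eqref{eq:orth} and Lemma \ref{lem:pair}(i),
\[
\Var_\Pi(f)\le C\sum_a\|L_af\|^2\le C\int\Gamma_k(f)\dd\Pi=CN\cE_N(f).\qedhere
\]
\end{proof}

\section{Restrictions on the kernel}\label{sec:fail}

\subsection{Proof of Theorem \ref{thm:fail}, Case \ref{O1}}
We concentrate all particles in a small cluster, which a Lipschitz field can expand only at a bounded exponential rate. Here the constants may depend on $N$. Since $k\in C^2$ and $\hat k\ge0$, we have $\sum_\xi(1+|\xi|^2)\hat k(\xi)<\infty$. Therefore $\|v\|_{W^{1,\infty}}\le C\|v\|_k$.

Let $\zeta\not\equiv0$ be smooth and supported in a ball of radius $\frac18$. Let $\psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
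\[
f_\delta(\mathbf x):=\psi\Big(\delta^{-2}\sum_{i<j}|x_i-x_j|^2\Big)\prod_i\zeta(x_i),
\]
and let $S_\delta$ be its support. For small $\delta$, both $\Pi(S_\delta)$ and $\int f_\delta^2\dd\Pi$ are of order $\delta^{d(N-1)}$. Since $|L_v|x_i-x_j|^2|\le2\|\nabla v\|_{L^\infty}|x_i-x_j|^2$, we have $\Gamma_k(f_\delta)\le C$ on $S_\delta$. Hence $\cE_N(f_\delta)\le C\int f_\delta^2\dd\Pi$. On the other hand, Jensen's inequality gives
\[
\Ent_\Pi(f_\delta^2)\ge\log\frac1{\Pi(S_\delta)}\int f_\delta^2\dd\Pi .
\]
Letting $\delta\to0$ shows that $\lambda_N=0$.\qed

\subsection{Proof of Theorem \ref{thm:fail}, Case \ref{O2}}
We test with a statistic of pairs at the interparticle distance $h=N^{-1/d}$. Fix an even function $\phi\in C_c^\infty(\{|x|<\frac14\})$ with $\phi\not\equiv0$ and $\int\phi=0$. Let $\phi_h$ be the periodic extension of $\phi(\cdot/h)$, and set
\[
f(\mathbf x):=\sum_{i<j}\phi_h(x_i-x_j).
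\]
The summands are centred and orthogonal, so $\Var_\Pi(f)=\binom N2h^d\|\phi\|_{L^2}^2\ge cN$. With $e_\xi(x)=e^{-2\pi i\xi\cdot x}$, we have
\[
\sum_ie_\xi(x_i)\nabla_if=\sum_{i<j}g_\xi(x_i,x_j),\qquad g_\xi(x,y):=\big(e_\xi(x)-e_\xi(y)\big)\nabla\phi_h(x-y).
\]
The function $g_\xi$ is symmetric and has mean zero. It vanishes unless $x$ and $y$ are within distance $h$, and $|g_\xi|\le C\min\{|\xi|,h^{-1}\}$. When we expand the square, disjoint pairs do not contribute. Therefore
\[
\int\Big|\sum_{i<j}g_\xi(x_i,x_j)\Big|^2\dd\Pi\le C(N^2h^d+N^3h^{2d})\min\{|\xi|^2,h^{-2}\}.
\]
Since $Nh^d=1$, formula \eqref{eq:dual} gives $\cE_N(f)\le C\sum_\xi\hat k(\xi)\min\{|\xi|^2,h^{-2}\}$. Dividing by the variance proves the claim.\qed

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}
By Lemma \ref{lem:moser} we may assume that $V=0$. For $\xi\ne0$, condition \eqref{eq:K} gives $\hat k(\xi)\le\Lambda\eps^{2-2s}|\xi|^{-2s}$. Since $d<2s<d+2$,
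\[
\sum_{\xi\ne0}|\xi|^{-2s}\min\{|\xi|^2,N^{2/d}\}\le CN^{(d+2-2s)/d}.
\]
Thus \ref{O2} yields $\gamma_N\le C\eps^{2-2s}N^{-2(s-1)/d}$, which completes the proof of Theorem \ref{thm:main}. Finally, summing \eqref{eq:K} over $\xi$ gives $k(0)\le C\eps^{2-d}$ for $d\ge3$. This is the bound on the noise in Corollary \ref{cor:main}.\qed

\appendix
\section{Auxiliary results}\label{app}

\begin{lem}[{Bogovski\u{\i}; see \cite[Section III.3]{G}}]\label{lem:bog}
Let $q\ge1$ be an integer. For every $\phi\in H_0^{q-1}(Q)$ of mean zero there is $v\in H_0^q(Q;\R^d)$ such that $\divv v=\phi$, $\|v\|_{H^1}\le C\|\phi\|_{L^2}$ and $\|v\|_{H^q}\le C\|\phi\|_{H^{q-1}}$, with $C=C(d,q)$.
\end{lem}

\begin{lem}[Hurri-Syrj\"anen \cite{HS}]\label{lem:weighted}
Let $\Omega\subset\R^n$, $n\ge2$, be bounded, open and convex, and let $\delta$ be the distance to $\partial\Omega$. Let $0<\alpha\le1$ and $p=\frac{2n}{n-2+2\alpha}$. Then every $u\in H^1_{\rm loc}(\Omega)$ satisfies
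\[
\inf_{b\in\R}\|u-b\|_{L^p(\Omega)}\le C(\Omega,\alpha)\,\|\delta^\alpha\nabla u\|_{L^2(\Omega)} .
\]
\end{lem}

\begin{lem}[Araki and Yamagami \cite{AY}]\label{lem:AY}
Hilbert-Schmidt operators $S,T$ between two Hilbert spaces satisfy
\[
\|(SS^*)^{1/2}-(TT^*)^{1/2}\|_{\rm HS}\le\sqrt2\,\|S-T\|_{\rm HS}.
\]
\end{lem}

On a probability space, Rothaus' lemma \cite[Section 5.1]{BGL} states that $\Ent(f^2)\le\Ent(g^2)+2\E g^2$ for $g=f-\E f$. For $p>2$, Jensen's inequality gives $\Ent(g^2)\le\frac p{p-2}\|g\|_2^2\log(\|g\|_p^2/\|g\|_2^2)\le\frac p{p-2}\|g\|_p^2$. Hence
\begin{equation}\label{eq:rothaus}
\Ent(f^2)\le C_p\inf_{b\in\R}\|f-b\|_{L^p}^2 .
\end{equation}

\begin{lem}\label{lem:discrete}
Let $G\subset\Z^d$ be a product of integer intervals, each with at most $L$ points. For positive numbers $(a_c)_{c\in G}$,
\[
\inf_{b>0}\sum_{c\in G}\Psi(a_c|b)\le CL^2\sum_{c,c'\in G,\ c\sim c'}(\sqrt{a_c}-\sqrt{a_{c'}})^2 .
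\]
\end{lem}
\begin{proof}
The left-hand side is $|G|$ times the entropy of $a$ under the uniform probability measure on $G$. On an interval, the squared oscillation of $\sqrt a$ is at most $L\sum_c(\sqrt{a_{c+1}}-\sqrt{a_c})^2$, and we apply \eqref{eq:rothaus} with $p=4$. The general case follows by subadditivity of the entropy.
\end{proof}

\end{document}
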